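\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\ph}{\varphi}
\newcommand{\srt}{\mathtt{s}}
\newcommand{\nf}{{\downarrow}}
\newcommand{\les}{\le_{\mathcal{A}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\nat}{\mathit{nat}}
\newcommand{\thp}{\vdash_{\varphi}}
\newcommand{\xv}{\{x\mapsto v\}}

\begin{document}

\title{Type-checking in the Calculus of Algebraic Constructions with
Size Annotations, without Constraint Solving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Calculus of Algebraic Constructions with Size Annotations combines
dependent types, user-defined rewriting and a subtyping relation
induced by sizes. Blanqui derived the decidability of its type-checking
problem from the existence of most general solutions to size
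constraints, using unification, graphs and linear programming.

We give a short proof of this decidability theorem, as originally
stated, in which no constraint is generated. It is enough to consider
derivations without size variables. In these, subtyping is an
equivalence, sizes are only tested for equality, and finitely many
instances of the symbol types need to be tried.

We also show that the auxiliary claim on most general solutions is
false. We replace it by a polynomial algorithm that decides
satisfiability, tells whether a most general solution exists, and
computes one if so.
\end{abstract}


\section{Introduction}

Sized types \cite{hughes96,barthe04} record in the type of a term a
bound on its size. For example, the declaration
$-:\nat^\alpha\Rightarrow\nat^\beta\Rightarrow\nat^\alpha$ says that
$x-y$ is no larger than $x$, which justifies a recursive call on $x-y$
in the definition of division. Blanqui \cite{blanqui04} brought this
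technique to dependent types and rewriting with the Calculus of
Algebraic Constructions with Size Annotations (CACSA).

The main theorem of \cite{blanqui05} is that type-checking in CACSA is
decidable. The input is an environment $\G$ and a term $t$ without size
information, and an annotated type $T$. The question is whether $t$ has
some instance of $T$ as a type. The difficulty is that each occurrence
of a symbol in $t$ can be given infinitely many instances of its
declared type. The method of \cite{blanqui05} is to look for a best
one. Transitivity is eliminated from subtyping, subtyping problems are
translated into constraints, and a most general solution is sought by
unification, cycle detection and the theory of integral polyhedra.

We show that no best instance is needed. The proof has three steps.
\begin{enumerate}
\item Replacing every size variable by $\infty$ turns a derivation into
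a derivation. All the sizes that remain are equivalent, so subtyping
becomes equality of normal forms up to some annotations.
\item Once an instance is chosen for each symbol occurrence, the
ordinary algorithm for the Calculus of Constructions applies.
\item This algorithm only sees which annotations are equal. Large gaps
between them can therefore be closed, which leaves finitely many
choices.
\end{enumerate}
The only imported facts are type correctness and subject reduction,
which \cite{blanqui05} takes from earlier work too.

The change of method also repairs the proof. Two intermediate results
of \cite{blanqui05} are false, so we do not reprove them: the existence
of smallest solutions (second half of its Theorem~5) and the
completeness of its inference algorithm (its Theorem~3). We give a
counter-example to each. We prove the first half of its Theorem~5, on
satisfiability, and determine exactly when the second half holds.

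{\bf Outline.} Section~\ref{sec-terms} recalls the calculus and studies
derivations without size variables. Section~\ref{sec-dec} proves the
decidability theorem. Section~\ref{sec-cons}, on which that proof does
not depend, deals with constraints.


\section{Terms and types}
\label{sec-terms}

The calculus and the hypotheses are those of \cite{blanqui05}.

\medskip\noindent
{\bf Size algebra.} Size expressions are given by
$a::=\alpha\mid sa\mid\infty$, where $\alpha$ is a size variable. Their
equality is syntactic, so that $s\infty\neq\infty$. An expression is
{\em ground} if it has no variable, that is, if it is of the form
$s^k\infty$. The relation $\les$ is the least quasi-ordering for which
$s$ is monotone, $a\les sa$ and $a\les\infty$. Explicitly:
\begin{equation}
\label{eq-ord}
a\les b\quad\mbox{iff}\quad b\mbox{ is ground, or }
a=s^p\alpha\mbox{ and }b=s^q\alpha\mbox{ with }p\le q.
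\end{equation}
Indeed, the right-hand side is a quasi-ordering with the three required
properties, and it is contained in $\les$ since
$a\les\infty\les s^k\infty$. Size substitutions $\ph,\psi,\ldots$ are
written postfix. One is {\em ground} if it maps every size variable to
a ground expression.

\medskip\noindent
{\bf Terms.} They are given by
\[
t::=\srt\mid x\mid C^a\mid f\mid [x:t]t\mid (x:t)t\mid tt
\]
where $\srt\in\{\star,\Box\}$ is a sort, $C$ a constant predicate
symbol, and $f$ any other symbol. The term $[x:U]v$ is an abstraction,
and $(x:U)V$ is a product, written $U\Rightarrow V$ if $x$ is not free
in $V$. Each variable $x$ has a sort $\srt_x$, which renaming of bound
variables preserves. Each symbol has a type, $\tau_C$ or $\tau_f$.

Let $\cV(t)$ be the set of size variables of $t$. A term is {\em
ground} if $\cV(t)=\emptyset$; it may have free term variables. A
judgment or a derivation is ground if all its terms are. An {\em
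$\infty$-term} is a term in which every annotation is exactly $\infty$,
and an {\em $\infty$-environment} is a sequence of declarations $x:U$
with $U$ an $\infty$-term.

\medskip\noindent
{\bf Rewriting.} We are given a set $\cR$ of rules
$f\,l_1\ldots l_n\to r$ with algebraic left-hand sides, in which every
free variable of $r$ occurs. The rules and the types of predicate
symbols are made of $\infty$-terms. The relation $\to$ is the union of
$\beta$-reduction and rewriting, and $U\downarrow V$ means that $U$ and
$V$ have a common reduct. As is implicit in any decidability statement,
symbol types and reduction steps are computable. The rules need not be
left-linear.

\begin{figure}[ht]
\caption{Subtyping and typing rules\label{fig-typ}}
\begin{gather*}
\mbox{(refl)}\ \ T\le T\qquad
\mbox{(size)}\ \ C^a\vec t\le C^b\vec t\quad
(a\les b,\ \cV(\vec t)=\emptyset)\\[1mm]
\mbox{(prod)}\ \frac{U'\le U\quad V\le V'}{(x:U)V\le(x:U')V'}\qquad
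\mbox{(trans)}\ \frac{T\le U\quad U\le V}{T\le V}\\[1mm]
\mbox{(conv)}\ \frac{T'\le U'}{T\le U}\quad
(T\downarrow T',\ U'\downarrow U)\\[5mm]
\mbox{(ax)}\ \vdash\star:\Box\qquad
\mbox{(size)}\ \vdash C^a:\tau_C\qquad
\mbox{(symb)}\ \vdash f:\tau_f\psi\\[1mm]
\mbox{(var)}\ \frac{\G\vdash U:\srt_x}{\G,x:U\vdash x:U}\qquad
\mbox{(weak)}\ \frac{\G\vdash t:T\quad\G\vdash U:\srt_x}
{\G,x:U\vdash t:T}\qquad(x\notin\mathrm{dom}(\G))\\[1mm]
\mbox{(prod)}\ \frac{\G\vdash U:\srt\quad\G,x:U\vdash V:\srt'}
{\G\vdash(x:U)V:\srt'}\\[1mm]
\mbox{(abs)}\ \frac{\G,x:U\vdash v:V\quad\G\vdash(x:U)V:\srt}
{\G\vdash[x:U]v:(x:U)V}\\[1mm]
\mbox{(app)}\ \frac{\G\vdash u:(x:U)V\quad\G\vdash v:U}
{\G\vdash uv:V\xv}\qquad
\mbox{(sub)}\ \frac{\G\vdash t:T\quad\G\vdash T':\srt\quad T\le T'}
{\G\vdash t:T'}
\end{gather*}
\end{figure}

\noindent
{\bf Typing.} The rules are in Figure~\ref{fig-typ}. We assume that:
\begin{description}
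\item[(H1)] $\vdash\tau_C:\Box$ for every $C$, and
$\vdash\tau_f:\srt_f$ for every $f$, where $\srt_f$ is the sort of $f$;
\item[(H2)] if $l\to r\in\cR$ and $\G\vdash l\sigma:T$, then
$\G\vdash r\sigma:T$;
\item[(H3)] $\to$ is confluent;
\item[(H4)] $\to$ terminates on typable terms.
\end{description}
In \cite{blanqui05}, the judgments of (H1) also appear as premises of
the typing rules (size) and (symb). We leave them out since they always
hold. The normal form of $U$, if there is one, is written $U\nf$.

An environment is {\em valid} if some term is typable in it. Three
facts are immediate by induction on derivations. If $\D,x:U,\D'$ is
valid, then $\D\vdash U:\srt_x$ and $x\notin\mathrm{dom}(\D)$. If
$(x:U)V$ is typable in $\D$, then $U$ has a sort in $\D$. Finally,
$\Box$ occurs in no typable term.

\medskip\noindent
{\bf Ground derivations.} We first get rid of size variables.

\begin{lemma}
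\label{lem-ground}
Applying a ground substitution $\ph$ to a typing or subtyping
derivation gives a ground derivation. In particular, a derivable ground
judgment has a ground derivation.
\end{lemma}

\begin{proof}
Every rule is preserved. Rewrite rules have no size variable, so
$u\to v$ implies $u\ph\to v\ph$. We have $\tau_C\ph=\tau_C$ and
$(V\xv)\ph=V\ph\{x\mapsto v\ph\}$, and $\tau_f\psi\ph$ is an instance
of $\tau_f$. The side conditions of (size) hold for all ground terms,
by (\ref{eq-ord}).\qed
\end{proof}

Likewise, a ground term $v$ can be substituted for $x$ throughout a
ground subtyping derivation. So, for ground terms,
\begin{equation}
\label{eq-subs}
U\le V\quad\mbox{implies}\quad U\xv\le V\xv.
\end{equation}

For a term in normal form, we erase the annotations that subtyping can
change:
\[
|(x:U)V|=(x:|U|)|V|,\qquad |C^a\vec t|=C^\infty\vec t,\qquad
|U|=U\mbox{ otherwise}.
\]
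Let $U\approx V$ mean that $U$ and $V$ have normal forms and
$|U\nf|=|V\nf|$.

\begin{lemma}
\label{lem-sub}
Let $U$ and $V$ be ground terms, one of which has a normal form. Then
$U\le V$ iff $U\approx V$.
\end{lemma}

\begin{proof}
Consider the relation ``$U\approx V$, or neither $U$ nor $V$ has a
normal form''. It is an equivalence and, by confluence, it contains
$\downarrow$. So it is closed under (refl), (trans) and (conv). A term
$(x:U)V$ or $C^a\vec t$ can only be reduced inside $U$, $V$ or
$\vec t$. It thus has a normal form iff these all have one, and is
normalized componentwise. So the relation is also closed under (size)
and (prod), and it contains $\le$.

Conversely, by induction on a ground normal form $W$, we have both
$W\le|W|$ and $|W|\le W$. Hence $U\approx V$ gives
$U\le|U\nf|=|V\nf|\le V$.\qed
\end{proof}

\begin{lemma}[\cite{barendregt92,blanqui04}]
\label{lem-meta}
Let $\D\vdash u:U$ be a derivable ground judgment.
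\begin{description}
\item[(a)] Either $U=\Box$ or $\D\vdash U:\srt$ for some sort $\srt$.
\item[(b)] If $u\to u'$, then $\D\vdash u':U$.
\item[(c)] $U$ has a normal form, and $\D\vdash u:U\nf$.
\end{description}
\end{lemma}

\begin{proof}
Items (a) and (b) are type correctness and subject reduction. They are
proved for pure type systems in \cite[Sect.~5.2]{barendregt92}, and for
CACSA with $\beta$-steps in \cite[long version, Sect.~4]{blanqui04}. The
latter omits the condition $\cV(\vec t)=\emptyset$, which is void in
ground derivations. These standard inductions need the following facts,
all available for ground terms. Instances of symbol types have sorts,
by (H1) and Lemma~\ref{lem-ground}. A rewrite step at the root
preserves typing, by (H2). The quasi-ordering $\le$ contains
$\downarrow$ and satisfies (\ref{eq-subs}). And, for a $\beta$-step at
the root, if $(x:U)V\le(x:U')V'$ with both products typable, then
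$U'\le U$ and $V\le V'$, by (H4) and Lemma~\ref{lem-sub}.

Item (c) is trivial if $U=\Box$. Otherwise $U$ has a sort by (a), so
$U\nf$ exists by (H4) and has a sort by (b), and (sub) applies.\qed
\end{proof}


\section{Decidability of typing}
\label{sec-dec}

Throughout this section we fix an $\infty$-environment $\G$, an
$\infty$-term $t$, and a term $T$ such that $\G\vdash T:\srt$.

It would not be enough to instantiate every symbol type with $\infty$,
since annotations inside arguments are compared syntactically. If
$f:\mathit{list}^\infty\,\nat^\alpha\Rightarrow\nat^\infty$ and
$c:\mathit{list}^\infty\,\nat^{s\beta}$, then typing $f\,c$ requires
$\alpha=s\beta$. We therefore make the choice of instances a parameter
of the algorithm.

To each occurrence $f_p$ of a symbol $f$ in $t$, we assign a renamed
copy $\tau_p$ of $\tau_f$, so that the copies share no size variable
with one another or with $T$. A single ground substitution $\ph$ then
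selects an instance of $T$ and of every copy. Figure~\ref{fig-inf}
defines $\D\thp u:W$, where $u$ is a subterm occurrence of $t$ and $\D$
an $\infty$-environment. We read it as a recursive procedure computing
$W$. Premises are evaluated from left to right, bound variables are
chosen outside $\mathrm{dom}(\D)$, and the procedure fails if no rule
applies. Its results are ground normal forms.

\begin{figure}[ht]
\caption{Type inference for a given choice of instances\label{fig-inf}}
\begin{gather*}
\mbox{(ax)}\ \ \D\thp\star:\Box\qquad
\mbox{(size)}\ \ \D\thp C^\infty:\tau_C\nf\\[1mm]
\mbox{(symb)}\ \ \D\thp f_p:(\tau_p\ph)\nf\qquad
\mbox{(var)}\ \ \D\thp x:U\nf\quad(x:U\in\D)\\[1mm]
\mbox{(prod)}\ \frac{\D\thp U:\srt_x\quad\D,x:U\thp V:\srt'}
{\D\thp(x:U)V:\srt'}\\[1mm]
\mbox{(abs)}\ \frac{\D\thp U:\srt_x\quad\D,x:U\thp v:B}
{\D\thp[x:U]v:((x:U)B)\nf}\quad(B\neq\Box)\\[1mm]
\mbox{(app)}\ \frac{\D\thp u:(x:A)B\quad\D\thp v:A'}
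{\D\thp uv:(B\xv)\nf}\quad(|A|=|A'|)
\end{gather*}
\end{figure}

\begin{theorem}[Correctness]
\label{thm-cor}
If $\D$ is a valid $\infty$-environment, then the procedure terminates
on $\D$ and $u$. If it returns $W$, then $\D\vdash u:W$.
\end{theorem}

\begin{proof}
By induction on $u$. Each rule returns the normal form of a term $W_0$
displayed in its conclusion. By Lemma~\ref{lem-meta}(c), it suffices to
check that $W_0$ is a type of the subject.

For the first four rules, use the typing rule of the same name and
(weak). In (prod) and (abs), the first premise makes $\D,x:U$ valid, so
the induction hypothesis applies to the second. This settles (prod). In
(abs), $B$ has a sort by Lemma~\ref{lem-meta}(a). Hence $(x:U)B$ has
one, and the typing rule (abs) applies. In (app), $(x:A)B$ has a sort
by Lemma~\ref{lem-meta}(a), so $A$ has one. Since $A'\le A$ by
Lemma~\ref{lem-sub}, we get $\D\vdash v:A$ and
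$\D\vdash uv:B\xv$.\qed
\end{proof}

\begin{theorem}[Completeness]
\label{thm-comp}
Let $\D$ be an $\infty$-environment, $u$ a subterm occurrence of $t$,
and $Z$ a ground term. If $\D\vdash u:Z$, then there are a ground
substitution $\ph$ and a term $W\le Z$ such that $\D\thp u:W$.
\end{theorem}

\begin{proof}
The computation on $u$ only depends on the values of $\ph$ on the
copies attached to $u$. So substitutions obtained for disjoint subterm
occurrences can be merged. Moreover, $W\le Z$ amounts to $W\approx Z$
by Lemma~\ref{lem-sub}, and thus to $W=Z$ if $Z$ is a sort. We use
induction on $u$, and then on a ground derivation of $\D\vdash u:Z$.
The cases (ax), (size) and (var) are immediate.
\begin{description}
\item[(symb)] Choose $\ph$ such that $\tau_p\ph=Z$.
\item[(weak), (sub)] Apply the induction hypothesis to the first
premise. An unused declaration does not affect $\thp$, and $\le$ is
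transitive.
\item[(prod)] Since $\D,x:U$ is valid, $\D\vdash U:\srt_x$. The
induction hypotheses for $U$ and $V$ give the two premises.
\item[(abs)] In the same way, $\D\thp U:\srt_x$ and $\D,x:U\thp v:B$
with $B\le V$. If $B=\Box$, then $V\nf=\Box$, and $(x:U)\Box$ is
typable by Lemma~\ref{lem-meta}(b), which is impossible. So the rule
applies, and $((x:U)B)\nf\le(x:U)V$.
\item[(app)] The induction hypothesis gives normal forms
$W_1\approx(x:U)V$ for the function and $A'\approx U$ for its argument
$v$. So $W_1=(x:A)B$ with $A\approx U$ and $B\approx V$. Hence
$|A|=|A'|$, and the procedure, which terminates by
Theorem~\ref{thm-cor}, returns $(B\xv)\nf$. By Lemma~\ref{lem-sub} and
(\ref{eq-subs}), this is a subtype of $V\xv$.\qed
\end{description}
\end{proof}

Call a ground substitution $\ph$ {\em accepted} if $\G\thp t:W$ for
some $W\approx T\ph$. By Lemma~\ref{lem-ground}, $\G\vdash T\ph:\srt$,
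so $T\ph$ can be normalized. With Theorem~\ref{thm-cor}, this shows
that acceptance is decidable.

It remains to bound $\ph$. Let $E$ consist of $\infty$ and the
annotations of $T$ and of the copies $\tau_p$. Let
$\alpha_1,\ldots,\alpha_n$ be the variables of $E$, which are the only
ones on which $\ph$ matters. Let $K$ be the largest number of $s$ in an
element of $E$.

\begin{lemma}
\label{lem-small}
If some substitution is accepted, then there is an accepted $\ph$ such
that every $\alpha_i\ph$ is of the form $s^k\infty$ with $k\le n(K+1)$.
\end{lemma}

\begin{proof}
Identify $s^k\infty$ with the integer $k$, and take an accepted $\ph$
minimizing $\sum_i\alpha_i\ph$. Suppose that some $\alpha_i\ph$ exceeds
$n(K+1)$. Then the set $\{0,\alpha_1\ph,\ldots,\alpha_n\ph\}$ has two
consecutive elements $m<m'$ with $m'>m+K+1$. Define $\ph'$ by
subtracting $1$ from each $\alpha_i\ph\ge m'$. For every $a\in E$,
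\[
\mbox{either}\quad a\ph'=a\ph\le m+K\qquad
\mbox{or}\quad a\ph'=a\ph-1>m+K.
\]
So $a\ph\mapsto a\ph'$ is a well-defined injection on a finite set, and
it fixes $0$. Extend it to a permutation $\pi$ of $\mathbb{N}$.

Let $\pi$ act on ground terms through their annotations. This bijection
fixes all $\infty$-terms, among them the rewrite rules. Therefore it
commutes with term substitution, reduction, normalization and
$|\cdot|$. It also fixes $\G$, $t$ and every $\tau_C$, and it sends
$\tau_p\ph$ to $\tau_p\ph'$ and $T\ph$ to $T\ph'$. Hence it turns the
derivation of $\G\thp t:W$ into one of $\G\vdash_{\ph'}t:\pi(W)$, and
$\pi(W)\approx T\ph'$. So $\ph'$ is accepted, against the choice of
$\ph$.\qed
\end{proof}

\begin{theorem}[Decidability of type-checking]
\label{thm-main}
Given an $\infty$-environment $\G$, an $\infty$-term $t$ and a term $T$
such that $\G\vdash T:\srt$, one can decide whether $\G\vdash t:T\psi$
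for some size substitution $\psi$, and compute such a $\psi$ if there
is one.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-small}, finitely many tests tell whether some
substitution is accepted. We show that this is equivalent to the
existence of $\psi$.

If $\ph$ is accepted, then $\G\vdash t:T\ph$ by Theorem~\ref{thm-cor},
Lemma~\ref{lem-sub} and (sub). Conversely, let $\G\vdash t:T\psi$. By
Lemma~\ref{lem-ground}, we may take $\psi$ ground.
Theorem~\ref{thm-comp} gives $\ph$ and $W\le T\psi$ such that
$\G\thp t:W$. No variable of $T$ occurs in a copy, so we may let $\ph$
agree with $\psi$ on $\cV(T)$. Then $\ph$ is accepted, by
Lemma~\ref{lem-sub}.\qed
\end{proof}

{\em Type inference} is obtained by dropping $T$, and the comparison
with $T\ph$, from the definition of acceptance. The same proofs show
that $t$ is typable in a valid $\infty$-environment iff the procedure
succeeds for some $\ph$ within the bound of Lemma~\ref{lem-small}, in
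which case it returns a type of $t$.


\section{Solving constraints}
\label{sec-cons}

We now turn to the results of \cite{blanqui05} that our proof bypasses.

\begin{definition}[Constraints]
Leaving aside the false problem $\bot$, a {\em constraint problem}
$\cC$ is a finite conjunction of equalities $a=b$ and inequalities
$a\le b$. A {\em solution} is a substitution $\ph$ such that
$a\ph=b\ph$ and $a\ph\les b\ph$ respectively. We write
$\ph\sqsubseteq\psi$ if there is $\rho$ such that
$\alpha\ph\rho\les\alpha\psi$ for all $\alpha$. A solution $\ph$ is
{\em most general}, or {\em smallest}, if $\ph\sqsubseteq\psi$ for
every solution $\psi$.
\end{definition}

The relation $\sqsubseteq$ is transitive, since $\les$ is stable by
substitution. Theorem~5 of \cite{blanqui05} asserts that every
satisfiable problem has a smallest solution. This is not so.

\begin{example}
\label{ex-mgs}
The problem $\alpha\le\gamma\wedge\beta\le\gamma$ has the solutions
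$\psi_1=\{\alpha\mapsto\gamma,\beta\mapsto\gamma\}$ and
$\psi_2=\{\gamma\mapsto\infty\}$. Suppose that $\ph$ is a most general
solution. By (\ref{eq-ord}), $\ph\sqsubseteq\psi_1$ implies that
$\gamma\ph$ has a variable $\delta$. As $\ph$ is a solution,
$\alpha\ph=s^p\delta$ and $\beta\ph=s^q\delta$. Now
$\ph\sqsubseteq\psi_2$ gives $\rho$ with $s^p\delta\rho\les\alpha$ and
$s^q\delta\rho\les\beta$. So $\delta\rho$ is equal to both $\alpha$ and
$\beta$, a contradiction. The faulty step of \cite{blanqui05} is its
Lemma~9: no solution without ground values lies below $\psi_2$.
\end{example}

Even when a most general solution exists, applying it during type
inference can lose types.

\begin{example}
\label{ex-inf}
Take $\cR=\emptyset$, constant predicate symbols $\nat:\star$ and
$P:\star\Rightarrow\star\Rightarrow\star$, and
\[
i:\nat^\delta\Rightarrow\nat^\delta,\qquad
g:(\nat^\alpha\Rightarrow\nat^\beta)\Rightarrow
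P^\infty\,\nat^\alpha\,\nat^\beta.
\]
The term $g\,i$ has type $T=P^\infty\,\nat^\infty\,\nat^{s\infty}$. The
algorithm of \cite{blanqui05} generates
$\alpha\le\delta\wedge\delta\le\beta$, whose most general solution
identifies the three variables, and infers
$P^\infty\,\nat^\gamma\,\nat^\gamma$. By Lemmas~\ref{lem-ground}
and~\ref{lem-sub}, no instance of this type is a subtype of $T$.
\end{example}

Here is what does hold for constraints.

\begin{theorem}[Constraint solving]
\label{thm-cons}
The satisfiability of a problem $\cC$ is decidable in time polynomial
in the size of its equalities. If $\cC$ is satisfiable then, in time
polynomial in its size, one can decide whether it has a most general
solution, and compute a solution $\sigma$ that is most general if any
solution is.
\end{theorem}

\begin{proof}
{\em Satisfiability.} A unifier of the equalities, followed by any
ground substitution, satisfies all the inequalities by (\ref{eq-ord}).
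So $\cC$ is satisfiable iff its equalities are unifiable. First-order
unification \cite{paterson78} decides this in polynomial time. It
yields an idempotent most general unifier $\theta$ with no new
variable, which has polynomial size since $s$ is unary. Let $\cD$ be
the result of applying $\theta$ to the inequalities. If $\ph$ solves
$\cD$, then $\theta\ph$ solves $\cC$. If $\ph$ solves $\cC$, then
$\ph=\theta\ph$ and $\ph$ solves $\cD$.

\smallskip
{\em Construction of $\sigma$.} Delete from $\cD$ the inequalities with
a ground right-hand side, and replace each $s^p\infty\le s^q\beta$ by
$s\beta\le\beta$. By (\ref{eq-ord}), the solutions are unchanged.
Consider the graph on $X=\cV(\cC)\setminus\mathrm{dom}(\theta)$ with an
edge $\alpha\to\beta$ of weight $p-q$ for each inequality
$s^p\alpha\le s^q\beta$. Let $w(\beta)$ be the supremum of the weights
of the walks ending in $\beta$, the empty walk included. Let $F$ be the
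set of vertices where $w$ is finite, that is, those not reachable from
a cycle of positive weight. The Bellman--Ford algorithm computes $F$
and $w$ in polynomial time, and $w$ is bounded on $F$ by the size of
$\cD$.

A {\em component} is a connected component of the subgraph induced by
$F$, directions being ignored. Choose a vertex in each, and write
$\bar\beta$ for the one chosen in the component of $\beta$. Let
$\sigma=\theta\mu$, where $\mu$ is the identity outside $X$ and
\[
\beta\mu=s^{w(\beta)}\bar\beta\quad(\beta\in F),\qquad
\beta\mu=\infty\quad(\beta\in X\setminus F).
\]
If $s^p\alpha\le s^q\beta$ is in $\cD$ and $\beta\in F$, then
$\alpha\in F$, $\bar\alpha=\bar\beta$ and $w(\alpha)+p-q\le w(\beta)$.
So $\mu$ solves $\cD$ and $\sigma$ solves $\cC$.

\smallskip
{\em Generality of $\sigma$.} Let $\ph$ solve $\cC$. Applying
(\ref{eq-ord}) backwards along a walk gives:
\begin{quote}
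$(*)$ If $\beta\ph=s^k\delta$ and there is a walk of weight $c$ from
$\alpha$ to $\beta$, then $\alpha\ph=s^j\delta$ with $j+c\le k$. In
particular, $w(\beta)\le k$.
\end{quote}
Call $\ph$ {\em uniform} if, on each component, its non-ground values
all have the same variable. We claim that $\sigma\sqsubseteq\ph$ iff
$\ph$ is uniform. If $\rho$ witnesses $\sigma\sqsubseteq\ph$ and
$\beta\in F$, then $\beta\ph$ is ground or has the variable of
$\bar\beta\rho$, so $\ph$ is uniform. Conversely, if $\ph$ is uniform,
let $\rho$ send each $\bar\beta$ to the variable common to its
component, when there is one, and agree with $\ph$ elsewhere. By $(*)$,
$\mu\rho\les\ph$ pointwise. Hence $\sigma\rho\les\theta\ph=\ph$
pointwise, which proves the claim.

If $\nu$ is a most general solution, then $\nu\sqsubseteq\sigma$, so
$\nu$ has no ground value on $F$. By $(*)$ applied to the edges of each
component, $\nu$ is uniform. Thus $\sigma\sqsubseteq\nu$, and $\sigma$
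is most general too.

\smallskip
{\em Existence.} It follows that there is a most general solution iff
all solutions are uniform. This holds iff {\em any two vertices of a
component have a common ancestor}, a vertex being its own ancestor,
which can be tested in polynomial time. The condition is sufficient by
$(*)$. Suppose that it fails for $\alpha$ and $\beta$. Let $\ph$ send
each ancestor $\gamma$ of $\alpha$ to $s^{w(\gamma)}\alpha$, each
ancestor $\gamma$ of $\beta$ to $s^{w(\gamma)}\beta$, and the rest of
$X$ to $\infty$. The two sets of ancestors are disjoint, contained in
$F$ and closed under predecessors. So $\ph$ solves $\cD$, and
$\theta\ph$ is a solution of $\cC$ that is not uniform.\qed
\end{proof}


\section{Conclusion and related works}

Theorem~\ref{thm-main} is Theorem~4 of \cite{blanqui05}, with the same
hypotheses on the calculus and no assumption on constraint solving.
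Neither statement bounds the complexity; our procedure runs an ordinary
type-checker at most $(n(K+1)+1)^n$ times. In both statements $\psi$ is
existentially quantified and $\G$ has no size variable, and our proof
relies on this. Checking a judgment whose size variables must stay
uninstantiated is a different problem.

{\bf Subtyping.} For arbitrary annotations, \cite{blanqui04} proves
transitivity elimination by adapting Chen's techniques \cite{chen98},
and \cite{blanqui05} builds on it. Lemma~\ref{lem-sub} is the ground
case of that result, where symmetry allows a direct proof.

{\bf Type inference.} Figure~\ref{fig-inf} is the usual syntax-directed
algorithm for the Calculus of Constructions \cite{huet89}, and
Theorems~\ref{thm-cor} and~\ref{thm-comp} follow the usual inductions,
as do their counterparts in \cite{blanqui05}. Barthe, Gr\'egoire and
Pastawski \cite{barthe05,barthe06}, and later Chan and Bowman
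\cite{chan19}, infer sizes by collecting constraints, for definitions
by fixpoints rather than by rewriting. Blanqui \cite{blanqui18}
reworks the approach by smallest solutions for simple types, with
max-plus algebra in place of linear algebra. The setting there is
different and we make no claim about it. That subtyping can destroy
principal types is classical \cite{fuh90}. Xiao and Sun \cite{xiao26}
recently proved decidability without minimum types, by other means, for
a variant of bounded quantification.

{\bf Small instances.} Lemma~\ref{lem-small} is a small model argument
of the kind used for equality logic \cite{pnueli99} and counter
arithmetic \cite{bryant02}. That $\infty$ satisfies every inequality is
Lemma~6 of \cite{blanqui05}. Our contribution is to apply these two
ideas to derivations themselves.

{\bf Constraint solving.} The weighted graph is due to Pratt
\cite{pratt77}. Solving equalities first, using heaviest paths, and
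taking one variable per component all come from \cite{blanqui05}.
Letting walks start anywhere at weight $0$ gives the least exponents at
once, which removes the need for linear programming. We have not found
the two counter-examples or the ancestor criterion in earlier work.


\end{document}
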